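\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\intr}{int}
\newcommand{\EE}{\mathbb{E}}

\title{Tight Bounds for Drawing Planar Graphs on Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar graph can be drawn on $k$ convex curves if it has a crossing-free straight-line drawing in which every vertex lies on one of $k$ such curves.

One curve suffices exactly for the outerplanar graphs. The exploding double chain shows that two curves suffice for all bipartite and all subcubic planar graphs. Eppstein asked whether some fixed number of convex curves suffices for all planar graphs.

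We show that the answer is no and determine the order of growth. There are planar 3-trees with $n$ vertices all of whose drawings need $\Omega(\log n)$ convex curves. Conversely, there is a single point set on $O(\log n)$ strictly convex curves on which every planar graph with $n$ vertices can be drawn.

\medskip\noindent
\textbf{Keywords:} Graph drawing, Convex curve, Universal point set, Book embedding, Canonical ordering, Stacked triangulation
\end{abstract}

\section{Introduction}

A \emph{convex curve} is a subset of the boundary of a closed convex set in the plane. Lines, circles and convex polygons are examples. By a \emph{drawing} of a graph we always mean a crossing-free straight-line drawing. For a planar graph $G$ let $\kappa(G)$ be the least $k$ such that the vertices of some drawing of $G$ can be covered by $k$ convex curves, and let $\kappa(n)$ be the maximum of $\kappa(G)$ over all planar graphs with $n$ vertices. A finite point set is \emph{$n$-universal} if each of these graphs has a drawing with all vertices in the set. Let $\kappa^*(n)$ be the least number of convex curves that cover some $n$-universal point set. Clearly $\kappa(n)\le\kappa^*(n)$.

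Eppstein~\cite{EppBook} asked whether $\kappa^*(n)$ is bounded. In~\cite{EppStab} he singles out the boundedness of $\kappa(n)$ as the main open problem of that paper. These questions concern the shape of universal point sets. For their size, Gordon~\cite{Gordon} recently proved the upper bound $n^{1+o(1)}$.

If only lines are allowed, no constant number suffices~\cite{RV,Chaplick}. Even cubic bipartite planar graphs may need $\Omega(n^{1/3})$ lines~\cite{EppLines}, and the complete stacked triangulation of depth $d$ needs $d+1$ lines~\cite{BFMW}.

Convex curves are much more powerful. One curve is enough precisely for the outerplanar graphs, see~\cite{GMPP}. Felsner, Schrezenmaier, Schr\"oder and Steiner~\cite{FSSS} proved that every graph contained in a plane graph with a one-sided Hamiltonian cycle can be drawn on an \emph{exploding double chain}, a point set used earlier by L\"offler and T\'oth~\cite{LT}. This set lies on two convex curves. Their result gives $\kappa(G)\le 2$ whenever $G$ is bipartite or subcubic, which includes the cubic graphs just mentioned. For general planar graphs, $\kappa(n)=O(\sqrt n)$ can be read off from the stretched permutation drawings of Bannister et al.~\cite{BCDE}: a permutation splits into $O(\sqrt n)$ monotone sequences, and stretching puts each of them in convex position. We know of no better upper bound.

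On the side of lower bounds, we know of no earlier bound beyond the trivial $\kappa(n)\ge2$. Arguments for lines typically exploit faces that a line must miss. Eppstein~\cite{EppStab} showed that this approach does not carry over directly, since every plane graph has a drawing in which a single convex curve crosses all faces.

In this paper we answer both of Eppstein's questions in the negative, with bounds that are tight up to a constant factor. On the positive side, Theorem~\ref{thm:upper} in Section~\ref{sec:planar} provides an $n$-universal point set on $O(\log n)$ strictly convex curves. On the negative side, Theorem~\ref{thm:lower} in Section~\ref{sec:stacked} states that the complete stacked triangulation of depth $d$ needs at least $(d-3)/257$ convex curves. For these graphs, convex curves thus save only a constant factor over lines. Open problems are collected in Section~\ref{sec:conclusion}. The two theorems combine as follows.

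\begin{corollary}
For all $n\ge3$,
\[
\frac{\log_3 n-4}{257}\;\le\;\kappa(n)\;\le\;\kappa^*(n)\;\le\;12(\log_2 n+1).
\]
In particular, both $\kappa(n)$ and $\kappa^*(n)$ are $\Theta(\log n)$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}. The lower bound is trivial for $n<81$. Otherwise let $d=\lfloor\log_3n\rfloor\ge4$. The graph of Theorem~\ref{thm:lower} has $(3^d+5)/2\le n$ vertices, and adding isolated vertices does not decrease $\kappa$.
\end{proof}

The upper bound shares with~\cite{FSSS} the use of widely separated scales. We first find a book embedding in which the points of the spine are one-sided. The vertices are then placed one at a time, at scales so far apart that crossings are governed by the spine order alone. In~\cite{FSSS} the scales explode along two fixed chains. Here they shrink along the branches of a forest, and we can put long paths of the forest on lines of our choice. The lower bound rests on the following observation: if a convex curve meets all triangles around one of its vertices, then that vertex is one-sided apart from a single edge, and this edge does not depend on the curve.

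Other ingredients have precedents as well. Eppstein's drawings~\cite{EppStab} also have their vertices outside a convex curve and edges that cross it twice. Bannister et al.~\cite{BCDE} combine a canonical spanning tree with exponential stretching. Gordon~\cite{Gordon} represents forests by nested intervals that are concentric along paths. Our partition into paths is a variant of the heavy path decomposition~\cite{ST}.

\section{The parabola and bracket layouts}\label{sec:defs}

This section introduces the geometric and the combinatorial setting of the upper bound.

Let $\gamma(s)=(s,s^2)$ and let $D=\{(x,y):y\ge x^2\}$ be the convex region above this parabola. For a point $p=(x,y)$ put $h=h(p)=x^2-y$. We call $p$ \emph{outside} if $h>0$. The line through $\gamma(s)$ and $\gamma(t)$, which is the tangent if $s=t$, has the equation
\begin{equation}\label{eq:line}
h=(x-s)(x-t).
\end{equation}
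The points strictly above it are those with $h<(x-s)(x-t)$.

For $h\ge0$ the \emph{shadow} of $p$ is the interval
\[
\sigma(p)=\bigl[x-\sqrt h,\;x+\sqrt h\,\bigr].
\]
By~\eqref{eq:line}, $p$ lies on the tangent at $\gamma(s)$ if $s$ is an endpoint of $\sigma(p)$, and strictly below it if $s$ is an interior point of $\sigma(p)$.

The \emph{ear} of an interval $J=[\alpha,\beta]$ with $\alpha<\beta$ is
\[
E(J)=\{p: h(p)\ge0,\ \sigma(p)\subseteq J\}.
\]
This is the triangle bounded by the chord $\gamma(\alpha)\gamma(\beta)$ and the tangents at its ends, with the interior of $D$ removed. Hence a segment that has both ends in $E(J)$ and avoids $\intr D$ is contained in $E(J)$. Disjoint intervals have disjoint ears.

\begin{lemma}\label{lem:parabola}
Let $p=(x,y)$ be outside and let $h=h(p)$.
\begin{enumerate}
\item[(a)] If $[s,t]$ is disjoint from $\sigma(p)$, then $p$ is strictly above the line through $\gamma(s)$ and $\gamma(t)$.
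\item[(b)] For $s\in\sigma(p)$ the segment $p\gamma(s)$ meets $D$ only in $\gamma(s)$. In particular, these segments have pairwise different directions.
\item[(c)] For $t\notin\sigma(p)$ the segment $p\gamma(t)$ meets the parabola in a second point $\gamma(f_p(t))$, where $f_p(t)=x+h/(t-x)\in\sigma(p)$.
\end{enumerate}
Now let $b\ne q$ and $\delta>0$, and consider $p=\gamma(b)+\delta\,(\gamma(b)-\gamma(q))$.
\begin{enumerate}
\item[(d)] The point $p$ is outside, $b$ is interior to $\sigma(p)$, and $\sigma(p)$ shrinks to $b$ as $\delta\to0$.
\item[(e)] If $t\notin\sigma(p)$ and $q$ is not in the closed interval between $b$ and $t$, then $f_p(t)-b$ is nonzero and has the sign of $t-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $s$ and $t$ are on the same side of $x$ at distance more than $\sqrt h$, so $(x-s)(x-t)>h$. In (b), the segment lies in the closed half-plane below the tangent at $\gamma(s)$, which meets $D$ only in $\gamma(s)$. For (c), solve~\eqref{eq:line} for $s$. Since $|t-x|>\sqrt h$, the solution lies between $x$ and $t$, at distance less than $\sqrt h$ from $x$.

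In (d) we have $x=b+\delta(b-q)$, and~\eqref{eq:line} gives $h=\delta(1+\delta)(b-q)^2>(x-b)^2$. The assertions follow. Substituting these values into $f_p$ yields
\[
f_p(t)-b=\delta\,\frac{(q-b)(q-t)}{t-x}.
\]
Under the assumption of (e) the numerator is positive. Moreover, $t-x$ and $t-b$ have the same sign, because $x$ and $b$ belong to $\sigma(p)$ while $t$ does not.
\end{proof}

Let $F$ be a rooted forest in which the roots, and the children of each vertex, are linearly ordered. The \emph{word} of a vertex $v$ consists of a symbol $v^-$, the words of the children of $v$ in their order, and a symbol $v^+$. The word of $F$ is the concatenation of the words of its roots. We identify each symbol with its \emph{position} $1,2,3,\dots$ in this word, and write $\spn(v)$ for the interval of positions from $v^-$ to $v^+$. Two spans are disjoint unless one of the two vertices is an ancestor of the other.

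A \emph{bracket layout} of a graph $G$ is an ordered rooted spanning forest $F$ of $G$ with the following two properties.
\begin{enumerate}
\item Every edge of $G$ that is not in $F$ can be written as $uv$ with $u^+<v^-$. The pair $(u^+,v^-)$ is the \emph{arc} of this edge.
\item No two arcs $(i,j)$ and $(k,l)$ cross, that is, satisfy $i<k<j<l$.
\end{enumerate}
One may picture a 2-page book embedding with the pairs $(v^-,v^+)$ on one page and the arcs on the other. Every position is one-sided: all arcs at $v^-$ go to the left, and all arcs at $v^+$ go to the right.

Given a bracket layout, consider the positions that lie in $\spn(v)$ or are joined to $\spn(v)$ by an arc. Let $\lambda(v)$ be the smallest and $\rho(v)$ the largest of them. The \emph{left range} of $v$ is the interval of positions $[\lambda(v),v^+]$, and its \emph{right range} is $[v^-,\rho(v)]$. Let $R(v)$ be the range with fewer positions, where ties are broken arbitrarily. The \emph{weight} of $v$ is $w(v)=|R(v)|$. Note that $w(v)\ge|\spn(v)|\ge2$.

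\begin{lemma}\label{lem:weight}
In every bracket layout the following holds.
\begin{enumerate}
\item[(a)] If $c$ is a child of $v$, then $w(c)\le w(v)$.
\item[(b)] If $u^+<v^-$, then $\min\{w(u),w(v)\}\le v^+-u^-+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each range of $c$ is contained in the corresponding range of $v$, which gives (a). If (b) fails, then $\rho(u)>v^+$ and $\lambda(v)<u^-$. So there are arcs $(i,\rho(u))$ with $i\in\spn(u)$ and $(\lambda(v),j)$ with $j\in\spn(v)$. They cross, because $\lambda(v)<i<j<\rho(u)$.
\end{proof}

\section{The embedding strategy}\label{sec:embedding}

The next theorem turns bracket layouts into drawings on few curves.

\begin{theorem}\label{thm:embedding}
If $G$ has a bracket layout in which all weights are at most $M$, then $G$ has a drawing whose vertices lie on the graphs of $12\lfloor\log_2M\rfloor$ strictly convex functions.
\end{theorem}

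\begin{proof}
We partition the forest $F$ of the layout into paths and color the paths. Each path is then drawn on a line, in such a way that the lines of one color support a common convex polygonal curve.

\medskip\noindent
\textbf{Paths and colors.}
The \emph{rank} of a vertex $v$ is $\lfloor\log_2w(v)\rfloor\in\{1,\dots,\lfloor\log_2M\rfloor\}$. By Lemma~\ref{lem:weight}(a), the rank of a child is at most that of its parent. Let every vertex that has a child of its own rank select one such child. The selected edges partition the vertex set into \emph{paths}. Each path descends from a \emph{top} vertex to a \emph{bottom} vertex, and all its vertices have the same rank.

A bottom vertex has no proper descendant of its own rank. Hence the bottom vertices $z_1,z_2,\dots$ of the paths of rank $r$ have disjoint spans, and we number them from left to right. Lemma~\ref{lem:weight}(b) gives
\[
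z_{j+2}^-\;\ge\;z_{j+1}^++1\;\ge\;z_j^-+2^r .
\]
The path of rank $r$ with bottom vertex $z_j$ receives the color $(r,\,j\bmod 12)$. This uses at most $12\lfloor\log_2M\rfloor$ colors. If two different paths of rank $r$ have the same color, then their bottom vertices $z$ and $\tilde z$ satisfy
\begin{equation}\label{eq:far}
|z^--\tilde z^-|\ge 6\cdot2^r .
\end{equation}

\medskip\noindent
\textbf{Placing the vertices.}
We place the vertices in order of non-increasing rank, parents before children, and identify a placed vertex with its point. A vertex is \emph{active} if it is not yet placed and either is a root or has a placed parent. At every moment the positions are partitioned into \emph{blocks}: the singletons $\{v^-\}$ and $\{v^+\}$ of the placed vertices, and the spans of the active vertices. Placing $v$ splits the block $\spn(v)$ into $\{v^-\}$, the spans of the children of $v$, and $\{v^+\}$.

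Each block $X$ is assigned a compact real interval $J(X)$ of positive length. We maintain the following properties.
\begin{enumerate}
\item\label{p:order} The intervals of the current blocks are pairwise disjoint and ordered like the blocks.
\item\label{p:shrink} When a block is split, the intervals of its parts are contained in its interval. All other intervals remain unchanged.
\item\label{p:hull} Every placed vertex $v$ is outside, and $\sigma(v)$ is the convex hull of $J(v^-)\cup J(v^+)$.
\end{enumerate}
We write $J(v)$ for $J(\spn(v))$ and $b(v)$ for the midpoint of this interval. Initially the roots receive arbitrary intervals with Property~\ref{p:order}. Let $v$ be the next vertex to be placed, and let $P$ be its path.

\smallskip
\emph{Step 1: the line.}
This step is performed only if $v$ is the top vertex of $P$. Put $b(P)=b(v)$ and consider the blocks that meet $R(v)$. If $R(v)$ is the right range, choose a number $q(P)$ to the right of the intervals of these blocks and to the left of the intervals of all later blocks. If $R(v)$ is the left range, choose $q(P)$ symmetrically on the left. Let $I(P)$ be the closed interval between $b(P)$ and $q(P)$, and let $\ell(P)$ be the line through $\gamma(b(P))$ and $\gamma(q(P))$. We record:
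\begin{itemize}
\item[$(*)$] If a block comes before (after) all blocks that meet $R(v)$, then its interval lies to the left (right) of $I(P)$.
\end{itemize}

\emph{Step 2: the point.}
Let $b=b(P)$ and $q=q(P)$. Step~3 will ensure that $b(v)=b$ also when $v$ is not the top vertex. Place $v$ at the point
\[
\gamma(b)+\delta\,(\gamma(b)-\gamma(q))\in\ell(P),
\]
where $\delta>0$ is so small that $\sigma(v)\subseteq J(v)$. This is possible by Lemma~\ref{lem:parabola}(d).

Let $A^+$ be the union of the intervals of those current blocks that contain the other end of an arc at $v^+$. Define $A^-$ in the same way for $v^-$. By one-sidedness, $A^-$ lies to the left of $J(v)$ and $A^+$ lies to its right.

We check that $q$ is not between $b$ and $t$ for any $t\in A^-\cup A^+$. Let $u$ be the top vertex of $P$. By symmetry we may assume that $R(u)$ is the right range, so $b<q$. For $t\in A^-$ we have $t<b<q$. Every arc at $v^+$ ends in $R(u)$. When $q$ was chosen, the block containing this end therefore had its interval to the left of $q$. By Property~\ref{p:shrink} we get $t<q$ for all $t\in A^+$.

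Lemma~\ref{lem:parabola}(e) now shows that $f_v<b$ on $A^-$ and $f_v>b$ on $A^+$. These sets are compact. So there is an $\eta>0$ such that $[b-\eta,b+\eta]$ lies in the interior of $\sigma(v)$ and $|f_v-b|\ge\eta$ on $A^-\cup A^+$. Put
\[
J(v^-)=[\min\sigma(v),\,b-\eta],\qquad J(v^+)=[b+\eta,\,\max\sigma(v)].
\]
By Lemma~\ref{lem:parabola}(c),
\begin{equation}\label{eq:feet}
f_v(A^-)\subseteq J(v^-)\qquad\text{and}\qquad f_v(A^+)\subseteq J(v^+).
\end{equation}

\emph{Step 3: the children.}
For the children $c$ of $v$ choose distinct numbers $b(c)\in(b-\eta,b+\eta)$, increasing in the order of the children. If $v$ has a child $c$ on $P$, we take $b(c)=b$. Put $J(c)=[b(c)-\varepsilon,b(c)+\varepsilon]$. Here $\varepsilon>0$ is so small that these intervals are pairwise disjoint and contained in $(b-\eta,b+\eta)$, and that
\begin{itemize}
\item[$(**)$] no ray starting at $v$ meets two of the sets $\gamma(J(v^-))$, $\gamma(J(v^+))$ and $E(J(c))$, where $c$ ranges over the children of $v$.
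\end{itemize}
Such an $\varepsilon$ exists, since $E(J(c))$ shrinks to $\gamma(b(c))$ as $\varepsilon\to0$, and since $v$ sees the points of $\gamma(\sigma(v))$ in different directions by Lemma~\ref{lem:parabola}(b).

\smallskip
The three steps preserve Properties~\ref{p:order}--\ref{p:hull}. At the end all blocks are singletons, and for each child $c$ of a vertex $v$ we have
\begin{equation}\label{eq:nest}
\sigma(c)\subseteq J(c)\subseteq\intr\sigma(v).
\end{equation}
Draw all edges of $G$ as segments. We first show that there are no crossings, treating the parts inside and outside of $D$ separately.

\begin{claim}\label{cl:feet}
An edge $uv$ with arc $(u^+,v^-)$ passes through $u,\gamma(s),\gamma(t),v$ in this order, for some $s\in J(u^+)$ and $t\in J(v^-)$.
\end{claim}

By~\eqref{eq:feet} and Property~\ref{p:shrink}, the continuous map $f_u$ sends $J(v^-)$ into $J(u^+)$, and $f_v$ sends $J(u^+)$ into $J(v^-)$. Hence $f_u\circ f_v$ has a fixed point $s\in J(u^+)$. Let $t=f_v(s)$, so that $s=f_u(t)$. By Lemma~\ref{lem:parabola}(c), $\gamma(t)$ lies on the segment $v\gamma(s)$, and $\gamma(s)$ lies on the segment $u\gamma(t)$. The claim follows.

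\smallskip
Thus every edge that is not in $F$ consists of a \emph{chord} $\gamma(s)\gamma(t)$ and two \emph{stubs} $u\gamma(s)$ and $v\gamma(t)$. The line of such an edge determines $s$ and $t$, and hence the arc. So different edges that are not in $F$ lie on different lines.

\begin{claim}\label{cl:chords}
The chords are pairwise disjoint.
\end{claim}

If two edges share a vertex, then their lines meet only in this vertex, which is not in $D$. Otherwise their arcs have four different ends and do not cross. By Claim~\ref{cl:feet} and Property~\ref{p:order}, the ends of the two chords then do not alternate along the parabola, and the chords are disjoint.

\smallskip
Let $\Gamma(v)$ consist of the subtree of $F$ rooted at $v$, together with all stubs at its vertices.

\begin{claim}\label{cl:trees}
$\Gamma(v)$ is crossing-free, lies in $E(\sigma(v))$, and meets $D$ only in the ends of its stubs.
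\end{claim}

We use induction from the leaves to the roots. By Lemma~\ref{lem:parabola}(b), a stub at $v$ meets $D$ only in its end. Both its endpoints are in $E(\sigma(v))$, so the whole stub lies in this ear.

Let $c$ be a child of $v$ and let $\alpha$ be an endpoint of $\sigma(c)$. The tangent at $\gamma(\alpha)$ passes through $c$, and both $D$ and $E(\sigma(c))$ lie on or above it. By~\eqref{eq:nest}, $v$ is strictly below it. Hence the edge $vc$ avoids $D$ and meets $\Gamma(c)\subseteq E(\sigma(c))$ only in $c$. It follows that $vc$ lies in $E(\sigma(v))$, and by~\eqref{eq:nest} so does $\Gamma(c)$.

The drawings $\Gamma(c)$ lie in the pairwise disjoint ears $E(J(c))$, none of which contains $v$. By $(**)$, the stubs at $v$ avoid all these ears, and the edge $vc$ avoids all of them except $E(J(c))$. Finally, the stubs at $v$ and the edges to the children leave $v$ in pairwise different directions. For two stubs this holds because they lie on different lines, and in the other cases it follows from $(**)$. This proves the claim.

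\smallskip
The drawings $\Gamma(v)$ of different roots lie in disjoint ears. Together with Claims~\ref{cl:chords} and~\ref{cl:trees}, this shows that we have a drawing of $G$. It remains to find the curves.

\begin{claim}\label{cl:convex}
If $P$ and $Q$ are different paths of the same color, then all vertices of $Q$ are strictly above $\ell(P)$.
\end{claim}

Let $r$ be the common rank. Let $u,z$ be the top and bottom vertex of $P$, and let $\tilde u,\tilde z$ be those of $Q$. Consider the moment at which $q(P)$ was chosen. All active vertices had rank at most $r$, so every block had fewer than $2^{r+1}$ positions. The range $R(u)$ contains $z^-$ and also has fewer than $2^{r+1}$ positions. Hence every position in a block meeting $R(u)$ has distance less than $4\cdot2^r$ from $z^-$. Every position in $\spn(\tilde u)$ has distance less than $2\cdot2^r$ from $\tilde z^-$.

By~\eqref{eq:far}, $\spn(\tilde u)$ therefore lies entirely before or entirely after the blocks that meet $R(u)$. By $(*)$ and Property~\ref{p:shrink}, the intervals $J(\tilde u^-)$ and $J(\tilde u^+)$ are both to the left or both to the right of $I(P)$. So $\sigma(\tilde u)$ is disjoint from $I(P)$ by Property~\ref{p:hull}. By~\eqref{eq:nest}, the same holds for the shadow of every vertex of $Q$. Now Lemma~\ref{lem:parabola}(a) gives the claim.

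\smallskip
Fix a color and let $g$ be the maximum of the affine functions whose graphs are the lines $\ell(P)$ of this color. Then $g$ is convex, and by Claim~\ref{cl:convex} its graph contains all vertices of this color. Finally, move every vertex of $G$ from $(x,y)$ to $(x,y+\tau x^2)$. For small $\tau>0$ the straight-line drawing stays crossing-free, and each color class now lies on the graph of a strictly convex function $g(x)+\tau x^2$.
\end{proof}

\section{Planar graphs}\label{sec:planar}

We now show that Theorem~\ref{thm:embedding} applies to all planar graphs. The following lemma is a form of the parenthesis encodings obtained from canonical and orderly spanning trees~\cite{CGHKL,CLL}. We include the short proof.

\begin{lemma}\label{lem:layout}
Every planar triangulation has a bracket layout.
\end{lemma}

\begin{proof}
We use a canonical ordering, as introduced by de~Fraysseix, Pach and Pollack~\cite{FPP}. They show that there are an ordering $v_1,\dots,v_n$ of the vertices and paths $C_2,\dots,C_n$ from $v_1$ to $v_2$ with the following properties. The path $C_2$ is the edge $v_1v_2$. For $i\ge3$, the neighbors of $v_i$ among $v_1,\dots,v_{i-1}$ form a subpath $u_1,\dots,u_k$ of $C_{i-1}$ with $k\ge2$, and $C_i$ arises from $C_{i-1}$ by replacing $u_2,\dots,u_{k-1}$ with $v_i$.

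We show by induction that the graph induced by $v_1,\dots,v_i$ has a bracket layout whose roots are the vertices of $C_i$, in this order. For $i=2$ take the word $v_1^-v_1^+v_2^-v_2^+$ with the arc $(v_1^+,v_2^-)$. For $i\ge3$ make $u_2,\dots,u_{k-1}$ the children of a new root $v_i$. In the word, this inserts $v_i^-$ directly after $u_1^+$ and $v_i^+$ directly before $u_k^-$. The old symbols keep their order, so the old arcs still do not cross. The only new edges that are not in the forest are $u_1v_i$ and $v_iu_k$. Their arcs join consecutive positions and hence cross nothing.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $n\ge3$ there is an $n$-universal point set that lies on $12(\lfloor\log_2n\rfloor+1)$ strictly convex curves.
\end{theorem}

\begin{proof}
Let $U$ be the disjoint union of all planar triangulations with $n$ vertices, one from each isomorphism class. Concatenating the layouts given by Lemma~\ref{lem:layout} yields a bracket layout of $U$. Each component occupies $2n$ consecutive positions, and no arc joins two components. So all weights are at most $2n$. Take the drawing of $U$ given by Theorem~\ref{thm:embedding} with $M=2n$. Its vertex set is $n$-universal, because every planar graph with $n$ vertices is a subgraph of a component of $U$.
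\end{proof}

\section{Stacked triangulations}\label{sec:stacked}

This section shows that the logarithm in Theorem~\ref{thm:upper} cannot be avoided, even for a single planar 3-tree and arbitrary convex curves.

Let $G_0$ be a triangle. The plane graph $G_{i+1}$ arises from $G_i$ by putting a new vertex into every bounded face and joining it to the three corners of that face. The graph $G_d$ is the \emph{complete stacked triangulation} of depth $d$. It has $(3^d+5)/2$ vertices. The bounded faces of $G_i$ are the triangles of \emph{level} $i$. The vertex put into a triangle $T$ is its \emph{center}, and it divides $T$ into three \emph{children}.

\begin{theorem}\label{thm:lower}
For all $d\ge4$ we have $\kappa(G_d)\ge(d-3)/257$.
\end{theorem}

\begin{proof}
Fix a drawing of $G_d$. We construct a random set $W$ of vertices whose expected size is linear in $d$, while each convex curve contains only a constant number of its vertices in expectation.

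Since $G_d$ is 3-connected, its facial triangles are the same in all drawings~\cite{Whitney}. Choose a triangle $T_1$ of level~1 such that the outer face of the drawing is not one of its descendants of level $d$. Then $T_1$ and each of its descendants of level less than $d$ has its center in its interior and is tiled by its three children. From now on we consider only $T_1$ and its descendants.

Let $T$ be a triangle of level at most $d-2$ with center $v$. Six of the nine grandchildren of $T$ have $v$ as a corner, and their angles at $v$ sum to $2\pi$. For each corner $a$ of $T$, exactly two of these six triangles contain the edge $va$. Let $\theta(a)$ be the sum of their angles at $v$. The three values of $\theta$ sum to $2\pi$, so at most one of them exceeds $\pi$. Fix a corner with the largest value and call it the \emph{anchor} of $v$. The anchor depends only on the drawing.

The separating line in the next claim is used in a similar way by Eppstein~\cite[Appendix~A]{EppStab} to find an edge that misses a given curve. What we need is that the resulting neighbor of $v$ is the same for all curves.

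\begin{claim}\label{cl:anchor}
Let $K$ be a closed convex set that meets the interior of every grandchild of $T$. If $v\notin\intr K$, then the anchor of $v$ is not in $K$.
\end{claim}

There is a closed half-plane $H$ that has $v$ on its boundary and whose interior is disjoint from $K$. As $v$ is interior to $T$, some corner $a$ of $T$ lies in $\intr H$. In particular $a\notin K$. Let $vax$ and $vay$ be the two grandchildren containing $va$. If $x\in H$, then the interior of $vax$ is contained in $\intr H$ and misses $K$, a contradiction. So $x\notin H$, and likewise $y\notin H$. The two angles at $v$ start at the ray $va$, turn in opposite directions, and both end beyond the boundary of $H$. Hence $\theta(a)>\pi$, so $a$ is the anchor of $v$. This proves the claim.

\smallskip
Choose a random sequence $T_1\supset T_2\supset\dots\supset T_d$, where $T_{i+1}$ is a uniformly random child of $T_i$. For $i<d$ let $v_i$ be the center of $T_i$. For $i\le j$, each corner of $T_j$ is a corner of $T_i$ or one of $v_i,\dots,v_{j-1}$. Start at $v_{d-2}$ and repeatedly move from the current vertex to its anchor, until a corner of $T_1$ is reached. Let $W\subseteq\{v_1,\dots,v_{d-2}\}$ be the set of vertices visited before that corner. They are visited in order of decreasing index.

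\begin{claim}\label{cl:long}
$\EE|W|\ge 2(d-3)/27$.
\end{claim}

Let $1\le i\le d-3$. With probability $1\cdot\frac23\cdot\frac13=\frac29$, the triangles $T_i$ and $T_{i+3}$ have no common corner. Then the corners of $T_{i+3}$ are $v_i,v_{i+1},v_{i+2}$, and we show that $W$ contains one of them. If $i\ge d-4$, then $v_{d-2}$ is one of them. Otherwise let $j\ge i+3$ be minimal with $v_j\in W$. The anchor of $v_j$ is a corner of $T_j$. By minimality it is none of $v_{i+3},\dots,v_{j-1}$. So it is a corner of $T_{i+3}$, and it belongs to $W$. Each vertex of $W$ is found in this way for at most three values of $i$, and the claim follows.

\begin{claim}\label{cl:few}
For every closed convex set $K$ we have $\EE|W\cap\partial K|\le19$.
\end{claim}

Say that $K$ \emph{enters} a triangle if it meets its interior. An index $i\le d-2$ is \emph{bad} if $K$ enters $T_i$ but fails to enter some grandchild of $T_i$. Let $B_i$ be the event that $K$ enters $T_i$ but not $T_{i+2}$. Given $T_i$, the triangle $T_{i+2}$ is a uniformly random grandchild. Hence
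\[
\Pr(i\text{ is bad})\le9\Pr(B_i).
\]
If $K$ does not enter a triangle, then it enters none of its descendants. So at most two of the events $B_i$ occur simultaneously, and the expected number of bad indices is at most $18$.

Now let $v_j,v_i\in W\cap\partial K$ with $j<i$. We show that some index in $\{j+1,\dots,i\}$ is bad. Since $v_i\in K\cap\intr T_i$, the set $K$ enters $T_1,\dots,T_i$. If none of the indices $j+1,\dots,i$ is bad, then Claim~\ref{cl:anchor} applies at each step of the walk from $v_i$ to $v_j$. We have $v_i\notin\intr K$, so the next vertex of the walk is not in $K$. In particular it is not in $\intr K$, so the vertex after it is not in $K$ either. Continuing, we arrive at $v_j\notin K$, a contradiction.

Applying this to consecutive elements of $W\cap\partial K$ shows that $|W\cap\partial K|$ exceeds the number of bad indices by at most one. This proves the claim.

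\smallskip
Suppose that the vertices of the drawing are covered by the boundaries of closed convex sets $K_1,\dots,K_k$. Claims~\ref{cl:long} and~\ref{cl:few} give
\[
\frac{2(d-3)}{27}\;\le\;\EE|W|\;\le\;\sum_{j=1}^k\EE|W\cap\partial K_j|\;\le\;19k .
\]
Hence $k\ge2(d-3)/513\ge(d-3)/257$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The number of convex curves needed for planar graphs with $n$ vertices is $\Theta(\log n)$, whether or not one point set has to serve all the graphs. In particular, the exploding double chain cannot be made universal by adding a bounded number of further chains. We have not tried to optimize the constants.

The lower bound holds for universal point sets of any size. The set in Theorem~\ref{thm:upper} has exponential size, while Gordon's set~\cite{Gordon} is of almost linear size. We do not know whether few points and few curves can be achieved together.

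\begin{problem}
Is there an $n$-universal point set of polynomial size on $O(\log n)$ convex curves?
\end{problem}

The proof of Theorem~\ref{thm:lower} relies on nested separating triangles, and the graphs $G_d$ have vertices of large degree. For maximum degree three, two curves suffice~\cite{FSSS}.

\begin{problem}
Is $\kappa$ bounded on 4-connected planar graphs? Is it bounded on planar graphs of maximum degree four?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BCDE}
M.~J. Bannister, Z.~Cheng, W.~E. Devanny, and D.~Eppstein.
Superpatterns and universal point sets.
\emph{J. Graph Algorithms Appl.} 18(2):177--209, 2014.

\bibitem{BFMW}
T.~Biedl, S.~Felsner, H.~Meijer, and A.~Wolff.
Line and plane cover numbers revisited.
In \emph{Proc. GD 2019}. arXiv:1908.07647.

\bibitem{Chaplick}
S.~Chaplick, K.~Fleszar, F.~Lipp, A.~Ravsky, O.~Verbitsky, and A.~Wolff.
Drawing graphs on few lines and few planes.
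\emph{J. Comput. Geom.} 11(1), 2020.

\bibitem{CLL}
Y.-T. Chiang, C.-C. Lin, and H.-I Lu.
Orderly spanning trees with applications.
\emph{SIAM J. Comput.} 34(4):924--945, 2005.

\bibitem{CGHKL}
R.~C.-N. Chuang, A.~Garg, X.~He, M.-Y. Kao, and H.-I Lu.
Compact encodings of planar graphs via canonical orderings and multiple parentheses.
In \emph{Proc. ICALP 1998}.

\bibitem{EppBook}
D.~Eppstein.
\emph{Forbidden Configurations in Discrete Geometry}.
Cambridge University Press, 2018.

\bibitem{EppLines}
D.~Eppstein.
Cubic planar graphs that cannot be drawn on few lines.
\emph{J. Comput. Geom.} 12(1):178--197, 2021.

\bibitem{EppStab}
D.~Eppstein.
Stabbing faces by a convex curve.
In \emph{Proc. GD 2025}, LIPIcs 357, 29:1--29:8. Full version: arXiv:2508.17549.

\bibitem{FSSS}
S.~Felsner, H.~Schrezenmaier, F.~Schr\"oder, and R.~Steiner.
Linear size universal point sets for classes of planar graphs.
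In \emph{Proc. SoCG 2023}, LIPIcs 258. arXiv:2303.00109.

\bibitem{FPP}
H.~de~Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica} 10(1):41--51, 1990.

\bibitem{Gordon}
T.~Gordon.
Almost linear universal point sets for planar graphs.
arXiv:2609.10916, 2026.

\bibitem{GMPP}
P.~Gritzmann, B.~Mohar, J.~Pach, and R.~Pollack.
Embedding a planar triangulation with vertices at specified points.
\emph{Amer. Math. Monthly} 98(2):165--166, 1991.

\bibitem{LT}
M.~L\"offler and C.~D. T\'oth.
Linear-size universal point sets for one-bend drawings.
In \emph{Proc. GD 2015}.

\bibitem{RV}
A.~Ravsky and O.~Verbitsky.
On collinear sets in straight-line drawings.
In \emph{Proc. WG 2011}.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. System Sci.} 26(3):362--391, 1983.

\bibitem{Whitney}
H.~Whitney.
Congruent graphs and the connectivity of graphs.
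\emph{Amer. J. Math.} 54(1):150--168, 1932.

\end{thebibliography}

\end{document}
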